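# A short proof of the Finkelberg–Ionov formula for Kostka–Shoji polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shoji proved the conjecture of Finkelberg and Ionov that the $r$-variable Kostka functions $K^-_{\lambda\mu}$ are alternating sums of a Lusztig-type partition function. We give a short proof using one operator that moves a column of a multipartition to the next component. We also show that the companion formula stated by Shoji for $K^+_{\lambda\mu}$ is false in general. We prove it when the components of $\mu$ have equal length and distinct parts, and we prove that $K^+_{\lambda\mu}$ is always a polynomial.

## 1. Statements and background

### Definitions

Fix $r\ge2$. All congruences are modulo $r$, and the *colour* of an integer is its residue. We write $\chi(\cdot)$ for the truth value, $0$ or $1$, of a statement.

We identify an $r$-partition $(\lambda^{(1)},\dots,\lambda^{(r)})$ with the sequence $\lambda=(\lambda_1,\lambda_2,\dots)$ given by $\lambda_{(i-1)r+k}=\lambda^{(k)}_i$. Let $\varepsilon_1,\varepsilon_2,\dots$ be the unit sequences, and put
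$$\Sigma_p(\lambda)=\lambda_1+\dots+\lambda_p,\qquad \mathbf a(\lambda)=\sum_a(a-1)\lambda_a .$$
For sequences with the same sum, $\lambda\le\mu$ means $\Sigma_p(\lambda)\le\Sigma_p(\mu)$ for all $p$. This is the dominance order.

Let $\Xi=\bigoplus_n\Xi^n$ be the ring of symmetric functions in $r$ alphabets $X_1,\dots,X_r$ over $\mathbb Q(t_1,\dots,t_r)$. Subscripts of $X$ and $t$ are read modulo $r$. The Schur functions $s_\lambda=\prod_k s_{\lambda^{(k)}}[X_k]$ are orthonormal for the Hall form $(\ ,\ )$. We use plethystic notation, with $\Omega[X]=\sum_{j\ge0}h_j[X]$. Put
$$Z_k=X_k-t_{k-1}X_{k-1},$$
and let $\phi$ be the substitution $X_k\mapsto Z_k$ for all $k$. It is invertible, being the identity at $\mathbf t=0$. Shoji's bilinear form is defined by
$$\langle\phi f,g\rangle=(f,g).$$
This is [S, (2.10.1)], because his $q^+_\lambda$ is $\phi(h_\lambda)$.

Fix a total order $\prec$ refining dominance on the $r$-partitions of $n$. The Gram matrix $\langle s_\lambda,s_\mu\rangle$ is the identity at $\mathbf t=0$. So Gaussian elimination gives a unique pair of bases $P^+,P^-$ of $\Xi^n$ with
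$$P^\pm_\mu\in s_\mu+\operatorname{span}\{s_\lambda:\lambda\prec\mu\},\qquad \langle P^+_\mu,P^-_\nu\rangle=0\quad(\mu\ne\nu).$$
The *Kostka functions* are defined by $s_\lambda=\sum_\mu K^\pm_{\lambda\mu}P^\pm_\mu$.

Let $M=rm$, and define $L^\pm(\xi)\in\mathbb Z[\mathbf t]$ for $\xi\in\mathbb Z^M$ by
$$\sum_\xi L^-(\xi)u^{-\xi}=\prod_{\substack{1\le a<b\le M\\ b\equiv a+1}}\frac1{1-t_au_b/u_a},\qquad
\sum_\xi L^+(\xi)u^{-\xi}=\prod_{\substack{1\le a<b\le M\\ b\equiv a-1}}\frac1{1-t_{a-1}u_b/u_a}.$$
Let $W\cong S_m^r$ be the group of colour-preserving permutations of $[1,M]$, and let $\rho_a=m-\lceil a/r\rceil$. For $\lambda,\mu$ supported in $[1,M]$, put
$$F^\pm_{\lambda\mu}=\sum_{w\in W}\operatorname{sgn}(w)\,L^\pm\big(w(\lambda+\rho)-\mu-\rho\big).$$

### The main theorem

**Theorem A** (Shoji). *For all $r$-partitions $\lambda,\mu$ of $n$ supported in $[1,M]$,*
$$K^-_{\lambda\mu}(t_1,\dots,t_r)=F^-_{\lambda\mu}(t_1,\dots,t_r).$$
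*This polynomial vanishes unless $\lambda\ge\mu$, and then it is monic of degree $\mathbf a(\mu)-\mathbf a(\lambda)$. Both bases $P^\pm$ are unitriangular for the dominance order, and $P^\pm,K^\pm$ do not depend on $\prec$.*

The identity is [S, (7.3.1)]. References to [S] are to the arXiv text, where the shift is printed as $(M-1,\dots,1,0)$. The intended shift is $\rho$: it is the one used in [FI] and in the first step of Shoji's proof of (7.3.1), and [S, 7.6] identifies the two formulas.

### Previous work

The analogue for $r=1$ is in Macdonald [M, III.6, Ex. 4]. The one-variable case $r=2$ is due to Shoji [S04]. Finkelberg and Ionov [FI] introduced $F^-$ and conjectured the identity for $t_1=\dots=t_r$.

The only proof for general $r$ that I know of is Shoji's [S, §§3–7]. It compares Hall–Littlewood functions for different $r$, constructs symmetrization formulas $R^\pm_\lambda$ and $R^\sharp_\lambda$, and estimates their Schur expansions. It then converts them to raising-operator formulas by induction on $m$ and $r$. It needs $r$ independent parameters even for the one-variable conjecture.

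Orr and Shimozono [OS] produced $F^-$ from quiver versions of Jing's vertex operators [J]. Lemma 1 below is a form of their result. Kato [K] realizes the Kostka functions as graded multiplicities, using the parahoric modules of Feigin, Khoroshkin and Makedonskyi [FKM].

### What is new

The main contribution is the proof of Theorem A in §2. Its new ingredient is the column-moving identity of Lemma 2, which reduces the theorem to one application of the Pieri rule. The proof uses no symmetrization formula and no induction on $r$. It works verbatim with $t_1=\dots=t_r=t$.

Its only inputs are the Jacobi–Trudi formula, the Pieri rule and Bernstein's formula, all from [M, Ch. I]. The idea of moving one column at a time is modelled on the Demazure-operator recursion for specialized nonsymmetric Macdonald polynomials [Sa]. No result from that theory is used.

Shoji's Theorem 7.3 also asserts a formula, (7.3.2), and a degree bound for $K^+$. **Both are false, already for $n=1$** (§3.1). We prove the following in their place.

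**Theorem B.**

1. *$K^+_{\lambda\mu}=F^+_{\lambda\mu}$ if $r=2$, or if $\mu^{(k)}_1>\dots>\mu^{(k)}_m>0$ for every $k$.*
2. *For all $\lambda,\mu$, the Schur coefficients of $P^\pm_\mu$ and the functions $K^\pm_{\lambda\mu}$ lie in $\mathbb Z[\mathbf t]$.*

Part 2 is stated in [S, Theorem 6.11], and only its proof is new here. Section 3 is not needed for Theorem A.

## 2. Proof of Theorem A

### 2.1. The polynomials $F^\pm$

Clearly $L^\pm(0)=1$, and $L^\pm(\xi)=0$ unless $\xi\ge0$ in the dominance order. Also $w(\lambda+\rho)-\rho<\lambda$ for $w\neq1$. Hence $F^\pm_{\mu\mu}=1$, and $F^\pm_{\lambda\mu}=0$ unless $\lambda\ge\mu$.

Give $\varepsilon_a-\varepsilon_b$ height $b-a$. Every $\xi\ge0$ is uniquely a sum of the roots $\varepsilon_a-\varepsilon_{a+1}$ of height one, and all of these are allowed in $L^-$. So $L^-(\xi)$ is monic of degree equal to the height of $\xi$. For $\lambda\ge\mu$, the term $w=1$ of $F^-_{\lambda\mu}$ therefore has larger degree than all the others. Thus $F^-_{\lambda\mu}$ is monic of degree $\mathbf a(\mu)-\mathbf a(\lambda)$.

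### 2.2. Row operators

Let $T_k(y)$ be the substitution $X_k\mapsto X_k-y$, fixing the other alphabets. Since $\Omega[X+Y]=\Omega[X]\Omega[Y]$ and $\Omega[y]=(1-y)^{-1}$, we have the operator identity
$$T_k(y)\,\Omega[uZ_j]=\Omega[uZ_j]\,T_k(y)\cdot\begin{cases}1-uy& j\equiv k,\\ (1-t_kuy)^{-1}& j\equiv k+1,\\ 1&\text{otherwise.}\end{cases}\tag{1}$$
For $\Omega[-uZ_j]$ the scalar factor is inverted. Define
$$B_k(u)=\sum_{l\in\mathbb Z}B_{k,l}\,u^l=\Omega[uZ_k]\,T_k(1/u),\qquad Q_\mu=B_{1,\mu_1}B_{2,\mu_2}\cdots B_{M,\mu_M}(1).$$
The operator $B_k$ depends only on the colour of $k$. Since $B_{k,0}(1)=1$, we may end the word defining $Q_\mu$ anywhere beyond the support of $\mu$.

**Lemma 1.** *$Q_\mu=\phi(H_\mu)$, where $H_\mu=\sum_\lambda F^-_{\lambda\mu}s_\lambda$ and $\lambda$ runs over the $r$-partitions supported in $[1,M]$.*

*Proof.* Moving every $T$ to the right by (1) gives
$$B_1(u_1)\cdots B_M(u_M)(1)=\Big(\sum_\xi L^-(\xi)u^{-\xi}\Big)\prod_{\substack{a<b\\ a\equiv b}}\Big(1-\frac{u_b}{u_a}\Big)\prod_a\Omega[u_aZ_a].$$
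By the Vandermonde identity, the last two products together equal $\sum_{\alpha\in\mathbb Z^M}\phi(s_\alpha)u^\alpha$. Here $s_\alpha$ is the product of the $r$ Jacobi–Trudi determinants indexed by the components of $\alpha$. So $Q_\mu=\sum_\alpha L^-(\alpha-\mu)\phi(s_\alpha)$. Finally, $s_\alpha=\operatorname{sgn}(w)s_\lambda$ if $\alpha+\rho=w(\lambda+\rho)$ for an $r$-partition $\lambda$, and $s_\alpha=0$ otherwise. ∎

Theorem A will follow once we show that $Q_\mu$ involves only $s_\lambda$ with $\lambda\le\mu$.

### 2.3. Moving a column

For $c\ge0$ let
$$\gamma_c=\sum_{1\le a\le c,\ a\equiv c}\varepsilon_a .$$
This is a single column of height $\lceil c/r\rceil$ in the component of colour $c$.

Call $c$ *movable* for $\mu$ if, among the positive $a\equiv c$, we have $\mu_a>0$ exactly when $a\le c$. In other words, $\gamma_c$ is the first column of that component. For $c=0$ this means that $\mu^{(r)}$ is empty. Put $\eta=\chi(c\equiv0)$. Moving the column gives the $r$-partition
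$$\mu'=\mu-\gamma_c+\gamma_{c+1}=\mu+\eta\,\varepsilon_1+\sum_{1\le a\le c,\ a\equiv c}(\varepsilon_{a+1}-\varepsilon_a).\tag{2}$$
Let $k$ be the colour of $c$, write $t=t_k$, and define
$$C(v)=\sum_{l\in\mathbb Z}C_l\,v^l=\Omega[-vZ_{k+1}]\,T_k\big(1/(tv)\big).$$

**Lemma 2.** *If $c$ is movable for $\mu$, then $C_\eta Q_\mu=(-1)^\eta\,t^{-\lceil c/r\rceil}\,Q_{\mu'}$.*

*Proof.* **Commutation relations.** Put
$$N_j(u,v)=\Omega[uZ_j-vZ_{k+1}]\,T_j(1/u)\,T_k\big(1/(tv)\big).$$
For $f\in\Xi$, each homogeneous component of $N_j(u,v)f$ is a Laurent polynomial in $u,v$. So the products of series below make sense.

By (1), $C(v)$ commutes with $B_j(u)$ for $j\not\equiv k,k+1$, and
$$\begin{aligned}
C(v)B_k(u)&=\Big(1-\frac u{tv}\Big)N_k, & B_k(u)C(v)&=\Big(1-\frac{tv}u\Big)N_k,\\
C(v)B_{k+1}(u)&=\sum_{i\ge0}(u/v)^iN_{k+1}, & B_{k+1}(u)C(v)&=\sum_{i\ge0}(v/u)^iN_{k+1}.
\end{aligned}$$
The first line gives $C(v)B_k(u)=-\frac u{tv}B_k(u)C(v)$. Hence
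$$C_0B_{k,l}=-t^{-1}B_{k,l-1}C_1.\tag{3}$$
The second line gives
$$C(v)B_{k+1}(u)+\frac vu B_{k+1}(u)C(v)=\sum_{i\in\mathbb Z}(u/v)^iN_{k+1}(u,v).$$
The coefficient of $u^lv$ on the right is the coefficient of $u^{l+1}$ in $N_{k+1}(u,u)=T_{k+1}(1/u)\,T_k(1/(tu))$. This operator contains no positive power of $u$. Hence
$$C_1B_{k+1,l}=-B_{k+1,l+1}C_0\qquad(l\ge0).\tag{4}$$

**Pushing $C$ to the right.** End the word defining $Q_\mu$ at a large position of colour $k+1$. Pair each factor of colour $k$ with the factor that follows it. Every factor of colour $k+1$ is then paired, except the initial factor $B_{1,\mu_1}$ when $\eta=1$. In that case (4) gives $C_1B_{1,\mu_1}=-B_{1,\mu_1+1}C_0$.

In both cases we continue with $C_0$. It commutes with the factors of the other colours. By (3) and (4), it passes through a pair as follows:
$$C_0\,B_{k,\mu_a}B_{k+1,\mu_{a+1}}=t^{-1}\,B_{k,\mu_a-1}B_{k+1,\mu_{a+1}+1}\,C_0.$$
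Stop after position $c+1$. The indices have now changed as in (2), and the accumulated scalar is $(-1)^\eta t^{-\lceil c/r\rceil}$. It remains to show that $C_0$ fixes the tail
$$g=B_{c+2,\mu_{c+2}}B_{c+3,\mu_{c+3}}\cdots(1).$$

**The tail does not involve $X_k$.** Suppose that $f$ does not involve $X_k$. The constant term in $u$ of $\Omega[uZ_k]\sum_{i\ge0}(y/u)^i$ is $\Omega[yZ_k]$. Therefore
$$B_{k,0}\big(\Omega[-yX_k]f\big)=\Omega[yZ_k]\,\Omega[-yX_k]f=\Omega[-t_{k-1}yX_{k-1}]f.\tag{5}$$
Now $B_{k+1}(u)f$ is $\Omega[-tuX_k]$ times a series free of $X_k$. By (5), $B_{k,0}B_{k+1,l}f$ is free of $X_k$. So is $B_{j,l}f$ for $j\not\equiv k,k+1$.

Since $c$ is movable, every pair in the tail begins with $B_{k,0}$. Hence $g$ is free of $X_k$. It follows that $C(v)g=\Omega[-vZ_{k+1}]g$, and so $C_0g=g$. ∎

### 2.4. The effect on Schur functions

For $d\in\mathbb Z_{\ge0}^r$, indexed by colours, put
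$$|\lambda|_d=\sum_j\big(\lambda^{(j)}_1+\dots+\lambda^{(j)}_{d_j}\big).$$
Let $d-1_k$ denote $d$ with its $k$th entry lowered by one. For $z=t_k^{\pm1}$, define operators $A_l$ by
$$\sum_lA_lu^l=\Omega[u(X_k-zX_{k+1})]\,T_k(1/u).$$
For $z=t_k^{-1}$ we have $C_l=t_k^{\,l}A_l$. The case $z=t_k$ is used only in §3.2.

**Lemma 3.** *If $s_\lambda$ occurs in $A_ls_\nu$, then for each $d$ at least one of the following holds:*

* (a) $|\lambda|_d\le|\nu|_d+d_{k+1}-d_k$;
* (b) $d_k\ge1$ *and* $|\lambda|_d\le|\nu|_{d-1_k}+l$.

*Proof.* Write $\kappa=\nu^{(k)}$. Bernstein's formula [M, I.5, Ex. 29] says that
$$\Omega[uX]\,s_\kappa[X-1/u]=\sum_{h\in\mathbb Z}s_{(h,\kappa)}[X]\,u^h,$$
where $s_{(h,\kappa)}$ is a Jacobi–Trudi determinant. So $A_l$ is a sum over $j\ge0$ of operators that replace $s_\kappa[X_k]$ by $s_{(l-j,\kappa)}[X_k]$ and multiply by $(-z)^je_j[X_{k+1}]$.

Choose a $j$ that produces $s_\lambda$. Reordering the rows of the determinant shows that, for some $i\ge0$,
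$$\lambda^{(k)}=(\kappa_1-1,\dots,\kappa_i-1,\ l-j+i,\ \kappa_{i+1},\kappa_{i+2},\dots).$$
By the Pieri rule, $\lambda^{(k+1)}/\nu^{(k+1)}$ is a vertical strip of size $j$. So the first $d_{k+1}$ rows of that component gain at most $\min(j,d_{k+1})$ boxes. The remaining components do not change.

If $d_k\le i$, the first $d_k$ rows of component $k$ lose $d_k$ boxes, which gives (a). If $d_k>i$, these rows contain $\kappa_1+\dots+\kappa_{d_k-1}+l-j$ boxes, which gives (b). ∎

Let $d(p)_j$ be the number of integers of colour $j$ in $[1,p]$. Then $|\lambda|_{d(p)}=\Sigma_p(\lambda)$.

**Proposition 4.** *$Q_\mu\in\operatorname{span}\{s_\lambda:\lambda\le\mu\}$ for every $r$-partition $\mu$.*

*Proof.* We use induction on $\sum_aa\mu_a$, starting from $Q_0=1$. Given $\mu'\ne0$, let $c+1$ be its last nonzero position, and put $\mu=\mu'-\gamma_{c+1}+\gamma_c$. Then $\mu$ is an $r$-partition for which $c$ is movable. By (2), it comes earlier in the induction.

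By Lemma 2 it suffices to show the following: if $\nu\le\mu$ and $s_\lambda$ occurs in $C_\eta s_\nu$, then $\lambda\le\mu'$. The sizes agree. Fix $p\ge1$ and apply Lemma 3 with $d=d(p)$ and $l=\eta$. By (2) and by counting,
$$\Sigma_p(\mu')=\Sigma_p(\mu)+\eta-\chi(p\equiv c,\ p\le c),\qquad d_{k+1}-d_k=\eta-\chi(p\equiv c).$$
Both (a) and (b) give $\Sigma_p(\lambda)\le\Sigma_p(\nu)+\eta\le\Sigma_p(\mu)+\eta$. This is enough unless $p\equiv c$ and $p\le c$.

In that case, (a) gives $\Sigma_p(\lambda)\le\Sigma_p(\mu)+\eta-1$, as required. For (b), we have $d-1_k=d(p-1)$ and $\mu_p\ge1$, so
$$\Sigma_p(\lambda)\le\Sigma_{p-1}(\nu)+\eta\le\Sigma_{p-1}(\mu)+\eta\le\Sigma_p(\mu)+\eta-1.\qquad∎$$

### 2.5. Conclusion

Let $b_\mu$ be the coefficient of $s_\mu$ in $Q_\mu$. It is nonzero, because $Q_\mu=s_\mu$ at $\mathbf t=0$.

By Lemma 1, $H_\mu=\phi^{-1}Q_\mu$ does not depend on $M$. By §2.1, it lies in $s_\mu+\operatorname{span}\{s_\lambda:\lambda>\mu\}$. So the Hall-dual basis satisfies $H^*_\mu\in s_\mu+\operatorname{span}\{s_\lambda:\lambda<\mu\}$. By Proposition 4, $Q_\mu/b_\mu$ lies in this same set. Moreover,
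$$\langle Q_\mu,H^*_\nu\rangle=(H_\mu,H^*_\nu)=\delta_{\mu\nu}.$$
By uniqueness, for every choice of $\prec$,
$$P^+_\mu=Q_\mu/b_\mu,\qquad P^-_\mu=H^*_\mu,\qquad K^-_{\lambda\mu}=(s_\lambda,H_\mu)=F^-_{\lambda\mu}.$$
Together with §2.1, this proves Theorem A. ∎

## 3. The functions $K^+$

### 3.1. A counterexample to the stated formula

Take $n=1$. The $r$-partitions are $\varepsilon_1>\dots>\varepsilon_r$. Put $y_k=s_{\varepsilon_k}$, so that $\phi(y_k)=y_k-t_{k-1}y_{k-1}$ with $y_0=y_r$. Telescoping gives
$$\phi\big(y_k+t_{k-1}y_{k-1}+\dots+t_{k-1}\cdots t_1y_1\big)=y_k-t_rt_1\cdots t_{k-1}\,y_r .$$
This element pairs to zero with $y_{k+1},\dots,y_r$. So for $k<r$ it equals $P^+_{\varepsilon_k}$. Since $P^+_{\varepsilon_r}=y_r$, we get
$$K^+_{\varepsilon_k,\varepsilon_r}=t_rt_1\cdots t_{k-1}\qquad(1\le k<r).$$

For $\mu=\varepsilon_r$, the set $\Delta_1$ of [S, 5.11] is empty. So the partition function $L^\mu_+$ of [S, (7.2.5)–(7.2.6)] uses only roots joining two positions of colour $r$. These roots and the group $W$ both preserve the size of each component. The right side of [S, (7.3.2)] is therefore $0$ for $\lambda=\varepsilon_k$ with $k<r$, and that formula fails.

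Also, $K^+_{\varepsilon_{r-1},\varepsilon_r}$ has degree $r-1$, whereas $\mathbf a(\varepsilon_r)-\mathbf a(\varepsilon_{r-1})=1$. So the bound $\deg K^+_{\lambda\mu}<\mathbf a(\mu)-\mathbf a(\lambda)$, asserted for $r\ge3$, fails too.

### 3.2. Proof of Theorem B(1)

Let $\psi$ be the substitution $X_k\mapsto X_k-t_kX_{k+1}$. Applying $\phi$ in $X$, or $\psi$ in $Y$, to the Cauchy kernel $\Omega[\sum_kX_kY_k]$ gives the same result. So $\psi$ is the Hall adjoint of $\phi$, and $\langle f,\psi g\rangle=(f,g)$.

For $r=2$, exchanging $t_1$ and $t_2$ exchanges $\phi$ and $\psi$. It therefore exchanges $K^-$ and $K^+$. It also exchanges $F^-$ and $F^+$, so this case follows from Theorem A.

Now suppose that $\mu_a>\mu_{a+r}$ for $1\le a\le M$. Define $\widetilde Q_\mu$ like $Q_\mu$, with $X_k-t_kX_{k+1}$ in place of $Z_k$. The proof of Lemma 1 gives $\widetilde Q_\mu=\psi(\widetilde H_\mu)$, where $\widetilde H_\mu=\sum_\lambda F^+_{\lambda\mu}s_\lambda$.

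We claim that every $s_\lambda$ occurring in $\widetilde Q_\mu$ has $\lambda\le\mu$. It suffices to compare $\Sigma_p$ for $p\le M$. Starting with $d=d(p)$, apply Lemma 3 to the $M$ factors from left to right. Let $J$ be the set of positions where (b) is used.

For $a\ge1$, let $j_a$ and $i_a$ count the integers $b<a$ with $b\equiv a$ that lie in $J$ and in $[1,p]$ respectively. At position $a$, the current vector has entries $d_a-j_a$ and $d_{a+1}-j_{a+1}$ in colours $a$ and $a+1$. Thus
$$\Sigma_p(\lambda)\le\sum_{a\in J}\mu_a+\sum_{a\in[1,M]\setminus J}\big((d_{a+1}-j_{a+1})-(d_a-j_a)\big).\tag{6}$$
Put $x_a=i_a-j_a$. Then $x_a=0$ for $a\le r$. Also $x_a\ge0$ for all $a$, because $j_a\le\min(d_a,\lceil a/r\rceil-1)=i_a$.

The number $d_a-i_a=\#\{b\in[a,p]:b\equiv a\}$ weakly decreases with $a$. So the $a$th term of the second sum in (6) is at most $x_{a+1}-x_a\le x_{a+1}$. On the other hand, summation by parts gives
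$$\Sigma_p(\mu)-\sum_{a\in J}\mu_a=\sum_{a=1}^M(\mu_a-\mu_{a+r})\,x_{a+r}\ \ge\ \sum_{a=1}^Mx_{a+r}\ \ge\ \sum_{a=1}^Mx_{a+1}.$$
Hence $\Sigma_p(\lambda)\le\Sigma_p(\mu)$, which proves the claim.

Now consider $(P^+_\nu,\widetilde H_\mu)=\langle P^+_\nu,\widetilde Q_\mu\rangle$. The left side vanishes unless $\nu\ge\mu$, and it equals $1$ for $\nu=\mu$. By the claim, $\widetilde Q_\mu$ lies in the span of the $P^-_\lambda$ with $\lambda\le\mu$, so the right side vanishes unless $\nu\le\mu$. Hence $(P^+_\nu,\widetilde H_\mu)=\delta_{\nu\mu}$, and $K^+_{\lambda\mu}=(s_\lambda,\widetilde H_\mu)=F^+_{\lambda\mu}$. ∎

Shoji's stability result [S, Corollary 7.10] follows for both signs. Indeed, adding $\theta_1\gg\dots\gg\theta_m>0$ to every component of $\lambda$ and $\mu$ makes the parts distinct and removes all terms with $w\ne1$. What remains is $L^\pm(\lambda-\mu)$.

### 3.3. Proof of Theorem B(2)

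For the sign $-$, the assertion follows from Theorem A by inverting a unitriangular matrix. For the sign $+$, it likewise suffices to show that $Q_\mu/b_\mu$ has Schur coefficients in $\mathbb Z[\mathbf t]$.

Write $\mu$ uniquely as a sum of columns, $\mu=\sum_i\gamma_{c_i}$, with $c_1\ge c_2\ge\cdots$ eventually zero. An integer $c$ is movable exactly when it is the largest $c_i$ of its colour. Put $\tau=t_1\cdots t_r$ and
$$\beta_\mu=\prod_{i\ge1}\ \prod_{1\le j\le (c_i-c_{i+1})/r}(1-\tau^j).$$
We show that $\beta_\mu$ divides $Q_\mu$, and then that $b_\mu=\beta_\mu$.

**Divisibility.** First suppose that all $c_i\equiv0$, so that $\mu=(\emptyset,\dots,\emptyset,\kappa)$. If $f$ involves only $X_r$, then $r-1$ applications of (5) give
$$B_{1,0}\cdots B_{r-1,0}B_r(u)f=\Omega[(1-\tau)uX_r]\,f[X_r-1/u].$$
So $Q_\mu$ is the coefficient of $u^\kappa$ in
$$\prod_i\Omega[(1-\tau)u_iX_r]\ \prod_{i<j}\frac{1-u_j/u_i}{1-\tau u_j/u_i}.$$
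By [M, III, (2.11), (2.12), (2.15)], this coefficient is the classical Hall–Littlewood function $Q_\kappa(X_r;\tau)=\beta_\mu P_\kappa(X_r;\tau)$. The function $P_\kappa$ has Schur coefficients in $\mathbb Z[\tau]$.

Otherwise, let $i$ be minimal with $c_i\not\equiv c_{i+1}$. Obtain $\nu$ from $\mu$ by lowering each of $c_1,\dots,c_i$ by one. Then $\beta_\nu=\beta_\mu$. Since $c_1\equiv\dots\equiv c_i$, we recover $\mu$ from $\nu$ by moving the columns $c_1-1,\dots,c_i-1$ in this order: each is the largest of its colour when its turn comes.

The operators $C_l$ preserve the $\mathbb Z[\mathbf t^{\pm1}]$-span of the Schur functions. By Lemma 2 and induction on $\sum_ic_i$, the coefficients of $Q_\mu/\beta_\mu$ lie in $\mathbb Z[\mathbf t^{\pm1}]$. They also lie in $\mathbb Z[[\mathbf t]]$, since $Q_\mu$ has polynomial coefficients and $\beta_\mu(0)=1$. So they lie in $\mathbb Z[\mathbf t]$. In particular, $b_\mu/\beta_\mu$ is a polynomial with constant term $1$.

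**Equality.** Let $\pi(n)$ be the number of $r$-partitions of $n$, with $\pi(n)=0$ for $n<0$. By Lemma 1 and Proposition 4,
$$\prod_{|\mu|=n}b_\mu=\det(\phi|_{\Xi^n}).$$

On the span of the power sums $\mathsf p_j[X_1],\dots,\mathsf p_j[X_r]$, the map $\phi$ has determinant $1-\tau^j$. Its matrix there is thus $\operatorname{diag}(1,\dots,1,1-\tau^j)$ times a product of transvections. The transvections induce unipotent maps of $\Xi^n$. Exactly $\pi(n-ij)$ power-sum monomials of degree $n$ are divisible by $\mathsf p_j[X_r]^i$. Hence
$$\det(\phi|_{\Xi^n})=\prod_{i,j\ge1}(1-\tau^j)^{\pi(n-ij)}.$$

This is also $\prod_{|\mu|=n}\beta_\mu$. Indeed, subtracting $rj$ from $c_1,\dots,c_i$ is a bijection from the $r$-partitions of $n$ with $c_i-c_{i+1}\ge rj$ onto the $r$-partitions of $n-ij$.

The polynomials $b_\mu/\beta_\mu$ therefore have product $1$, and each has constant term $1$. So all of them equal $1$, and $P^+_\mu=Q_\mu/\beta_\mu$ has coefficients in $\mathbb Z[\mathbf t]$. ∎

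The proof also gives $\langle P^+_\mu,P^-_\mu\rangle^{-1}=\beta_\mu$. This corrects [S, Theorem 6.11(ii)], where the factor is stated to be a power of $1-\tau$.
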